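# A short proof of the rigidity of consistent losses for α-barycenters on the simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navas classified the twice continuously differentiable losses that are strictly consistent for the barycenter of an α-connection on the probability simplex. His proof uses the curvature tensor, its covariant derivative, and a third-order Jacobi field expansion. We replace these by two differentiations of a one-variable integral and a $3\times3$ Vandermonde determinant. A single identity gives both uniqueness of the loss at $\alpha=0$ and nonexistence for $0<|\alpha|<1$. A separate final section shows that both conclusions hold with no regularity assumption on the loss, which settles a question left open by Navas.

## 1. Results

Throughout, $n\ge3$ and $\alpha\in[-1,1]$. Let
$$\Delta=\Big\{p\in\mathbb R^n: p_i>0,\ \sum p_i=1\Big\},\qquad T=\Big\{v\in\mathbb R^n:\sum v_i=0\Big\}.$$
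The Fisher–Rao metric is $g_p(u,v)=\sum u_iv_i/p_i$, and $D(q,x)$ denotes half the squared Fisher–Rao distance. The α-connection is the torsion-free connection with geodesic equation
$$\ddot p_i=\frac{1+\alpha}{2}\Big(\frac{\dot p_i^2}{p_i}-g_p(\dot p,\dot p)\,p_i\Big).\tag{1}$$
For $\alpha=-1$ it is flat in the chart $(p_i)_{i<n}$, and for $\alpha=1$ it is flat in the chart $(\log(p_i/p_n))_{i<n}$.

The *residual* $X(q,x)$ is the initial velocity of the geodesic that goes from $q$ to $x$ in unit time. A *barycenter* of a probability measure $F$ is a point $q$ with $\mathbb E_F X(q,x)=0$. Expectations are always over $x$.

Let $B\subseteq\Delta$ be nonempty, open and geodesically convex, possibly all of $\Delta$. We call a loss $\ell:B\times B\to\mathbb R$ *strictly consistent* if, whenever $q\in B$ is a barycenter of a finitely supported $F$ on $B$, it is the unique minimizer of $\mathbb E_F\,\ell(\cdot,x)$. Strict consistency on either of the classes $\mathcal F_0$, $\mathcal F_B$ of [1] implies this property. We write $\ell_x=\ell(\cdot,x)$, and similarly for other functions of two points.

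**Theorem 1 (rigidity).** *Let $|\alpha|<1$, and let $H$ be a $C^1$ field of bilinear forms on a connected open set $A\subseteq\Delta$. Put $\omega_x=H(X(\cdot,x),\cdot)$. Suppose that, for every $q\in A$ and all $x$ near $q$, the form $d\omega_x$ vanishes at $q$. Then $H=cg$ for a constant $c$, and $c=0$ unless $\alpha=0$.*

**Theorem 2 (classification).** *Let $\ell$ be strictly consistent, with every $\ell_x$ of class $C^2$. Up to an additive function of $x$:*

1. *If $\alpha=\pm1$, then in the flat chart $\ell(q,x)=\psi(x)-\psi(q)-d\psi_q(x-q)$ for a strictly convex $\psi$.*
2. *If $\alpha=0$, then $\ell=cD$ for a constant $c>0$.*
3. *If $0<|\alpha|<1$, no such loss exists.*

**Proposition 3.** *For $|\alpha|<1$, every Borel probability measure $F$ on $\Delta$ has exactly one barycenter. For $\alpha=0$ it is the unique minimizer of $\mathbb E_F D(\cdot,x)$.*

**Theorem 4.** *Parts 2 and 3 of Theorem 2 hold for every strictly consistent $\ell:B\times B\to\mathbb R$, with no assumption of differentiability, continuity or measurability. In particular, for $0<|\alpha|<1$ the barycenter is not elicitable.*

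### Previous work

Theorems 1 and 2 are the main results of Navas [1]. Theorem 1 combines his Theorem 5.5 with the non-integrability of the residual that he deduces from his Proposition 5.6. Theorem 2 is his Corollary 5.7. The case $\alpha=0$ of Proposition 3 is his Theorem 4.6. The flat case goes back to Savage [2]; see also [3, 4].

To my knowledge, [1] contains the only previous proof in the curved cases. It computes the curvature tensor and expands $\nabla X$ to third order, using a theorem of Pennec [5]. The terms of order at most two, together with the Amari–Chentsov tensor, give $H=cg$. The covariant derivative of the curvature then gives a cubic obstruction when $\alpha\ne0$.

### What is new

The main contribution is the proof of Theorem 1 in Section 3, which needs only calculus and linear algebra. Sections 2–4 prove Theorems 1 and 2 starting from (1), without using any result of [1]. Theorem 4 answers the question stated after Corollary 5.7 of [1], and Proposition 3 extends his existence and uniqueness result to $\alpha\neq0$.

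Several auxiliary ideas are known:

- Escort coordinates straighten α-geodesics [6]. The resulting time change is studied in [7, 8].
- Lemma 7 is a form of Osband's principle [9, 10].
- Section 5 uses a standard comparison argument from nonlinear Perron–Frobenius theory [11].
- Section 6 uses the envelope argument [12].

Each is proved below in the form needed.

## 2. The residual

Products, quotients and powers of vectors are taken coordinatewise. A vector $\xi\in\mathbb R^n$ also denotes the linear form $\langle\xi,\cdot\rangle$ on $T$, and wedge products are taken in $\Lambda^2T^*$.

Let $|\alpha|<1$ and $a=(1-\alpha)/2$. The *escort coordinates* $y=p^a/\sum_i p_i^a$ define a diffeomorphism of $\Delta$ onto itself. **From now on, when $|\alpha|<1$, points and tangent vectors are written in these coordinates.** For nonzero nonnegative vectors, put
$$w(y)=\Big(\sum_i y_i^{1/a}\Big)^{-2a},\qquad W(q,x)=\int_0^1 w\big((1-s)q+sx\big)\,ds .$$
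The function $w$ is homogeneous of degree $-2$.

**Lemma 5.** *Geodesics are reparametrized segments, and*
$$X(q,x)=\frac{W(q,x)}{w(q)}\,(x-q).\tag{2}$$

*Proof.* For a curve $p(t)$, put $z=p^a$ and $\sigma=\sum z_i$. Then $y=z/\sigma$ and $w(y)=\sigma^2$, and
$$\ddot z_i=\frac{az_i}{p_i}\Big(\ddot p_i-\frac{1+\alpha}2\,\frac{\dot p_i^2}{p_i}\Big),\qquad \frac{d}{dt}\big(w(y)\dot y\big)=\sigma\ddot z-\ddot\sigma z .$$
By the first identity, (1) says exactly that $\ddot z$ is a multiple of $z$; the value of the multiple is forced by $\sum\ddot p_i=0$. By the second, this holds exactly when $w(y)\dot y$ is constant.

The geodesic from $q$ to $x$ is therefore $y=q+s(t)(x-q)$, with $w(y)\dot s$ constant. Integrating over $0\le t\le1$ shows that the constant is $W(q,x)$. ∎

**The case $\alpha=0$.** Here $w(y)=|y|^{-2}$, $z=y/|y|$ and $g=4|dz|^2$. Let $P_q$ be the Euclidean projection onto $q^\perp$, and let $\theta$ be the angle between $q$ and $x$. Then
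$$g_q(v,\cdot)=4w(q)P_qv,\qquad D(q,x)=2\theta^2 .$$
In particular, $P_q$ defines an isomorphism $T\to T^*$.

Along $y=q+s(x-q)$, the angle from $q$ grows at the rate $|q||x|\sin\theta/|y|^2$. Hence $\theta=|q||x|\sin\theta\;W(q,x)$. Since $\nabla_q\cos\theta=P_qx/(|q||x|)$, the Euclidean gradient of $D$ is
$$\nabla_qD(q,x)=-4W(q,x)P_q(x-q)\qquad(q,x\in\overline\Delta).\tag{3}$$
On $\Delta$ this is the familiar identity $dD_x=-g(X(\cdot,x),\cdot)$.

## 3. Proof of Theorem 1

Put $h_q(v)=H_q(v,\cdot)/w(q)$. By (2), $\omega_x=W(q,x)\,h_q(x-q)$.

The exterior derivative of $q\mapsto h_q(x-q)$ is $S+\Omega(x-q)$. Here $\Omega(v)=d(h(v))$ for constant $v\in T$, and $S=-\sum_i dq^i\wedge h(\partial_i)$ in any affine coordinates. So the hypothesis reads
$$d_qW(q,x)\wedge h(x-q)+W(q,x)\big(S+\Omega(x-q)\big)=0.\tag{4}$$
We solve this equation one point at a time.

**Lemma 6.** *Fix $q\in\Delta$. Let $S\in\Lambda^2T^*$, and let $h:T\to T^*$ and $\Omega:T\to\Lambda^2T^*$ be linear. Suppose that (4) holds for all $x\in\Delta$ near $q$. If $\alpha\ne0$, then $h=0$. If $\alpha=0$, then $h$ is a multiple of $P_q$.*

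*Proof.* Taking $x=q$ gives $S=0$. Now take $x=q+tv$, with $v\in T$ and $t$ small. By the definition of $W$,
$$t^2\,d_qW(q,x)=\int_0^t(t-s)\,\nabla w(q+sv)\,ds,\qquad t^2\,W(q,x)=t\int_0^t w(q+sv)\,ds .$$
The second $t$-derivative of the first expression is $\nabla w(x)$. That of the second is, by Euler's identity,
$$2w(x)+\langle\nabla w(x),x-q\rangle=-\langle\nabla w(x),q\rangle .$$

Multiply (4) by $t$ and differentiate twice in $t$. The vector $\nabla w(x)$ is a nonzero multiple of $x^k$, where $k=\frac1a-1=\frac{1+\alpha}{1-\alpha}$. We obtain
$$\boxed{\;x^k\wedge h(v)=\langle x^k,q\rangle\,\Omega(v)\qquad\text{for }x=q+tv.\;}\tag{5}$$
Thus the linear space
$$K=\{\xi\in\mathbb R^n:\ \xi\wedge h(v)=\langle\xi,q\rangle\,\Omega(v)\}$$
contains the curve $(q+tv)^k$, and hence its derivatives at $t=0$.

*Case $\alpha\ne0$.* Here $k\notin\{0,1\}$, so $K$ contains $q^k$, $q^kr$ and $q^kr^2$, where $r=v/q$. Suppose that $r_1,r_2,r_3$ are distinct. By Vandermonde's determinant these three vectors are independent, so $K\cap q^\perp$ contains two independent vectors $\xi,\xi'$. They remain independent as forms on $T$, because $\mathbb R^n=T\oplus\mathbb Rq$. Then $\xi\wedge h(v)=\xi'\wedge h(v)=0$ forces $h(v)=0$. Such $v$ are dense in $T$, so $h=0$.

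*Case $\alpha=0$.* Here $k=1$, so $K$ contains $q$ and $v$, and hence $P_qv$. This gives $P_qv\wedge h(v)=0$ for every $v\in T$. Every nonzero vector is therefore an eigenvector of $P_q^{-1}h:T\to T$, so this map is scalar. ∎

For $\alpha\neq0$, Lemma 6 gives $H=0$. For $\alpha=0$, it gives $H=cg$ with $c$ a $C^1$ function, so $\omega_x=-c\,dD_x$. By (3), the hypothesis becomes $dc\wedge P_q(x-q)=0$ for all $x$ near $q$. Since $\dim T\ge2$, we get $dc=0$, and $c$ is constant on $A$. This proves Theorem 1. ∎

*Remark.* The vector $x^k$ is normal to the sphere of the $1/a$-norm through $x$. When $h(v)\neq0$, identity (5) confines the normals along a plane section of that sphere to a two-dimensional space. This resembles Blaschke's characterization of ellipsoids by planar shadow boundaries, and it explains why only $1/a=2$ survives.

## 4. Proof of Theorem 2

For $\alpha=\pm1$ we work in the flat chart, where (2) holds with $w=W=1$. In every case $B$ is an open convex set of dimension $n-1$, and $q$ is a barycenter of $F$ exactly when
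$$\mathbb E_F\big[W(q,x)(x-q)\big]=0.\tag{6}$$
A barycenter of a measure on $B$ is thus a weighted mean of points of $B$, and lies in $B$. So the set of barycenters, on whose interior [1] states the classification, is $B$ itself.

**Lemma 7 (Osband's principle).** *Under the hypotheses of Theorem 2, there is a $C^1$ field $h$ of linear maps from vectors to covectors such that*
$$d\ell_x(q)=-W(q,x)\,h_q(x-q)\qquad(q,x\in B).\tag{7}$$

*Proof.* Equation (7) determines $h_q$, so it suffices to construct $h$ locally. Take affinely independent $x_1,\dots,x_n\in B$, with barycentric coordinate functions $\beta_1,\dots,\beta_n$. Let $U$ be a ball whose closure lies in the interior of their convex hull.

Given $x_0=x\in B$ and a small $\varepsilon\ge0$, define nonnegative weights on $U$ by
$$\lambda_0(q)=\frac{\varepsilon}{W(q,x)},\qquad \lambda_j(q)=\frac{\beta_j(q)-\varepsilon\beta_j(x)}{W(q,x_j)}\quad(1\le j\le n).\tag{8}$$
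By (6), $q$ is a barycenter of the normalized measure $\sum_j\lambda_j(q)\delta_{x_j}$. The first-order condition for a minimum gives
$$\sum_{j=0}^n\lambda_j\,d\ell_{x_j}=0\quad\text{on }U.\tag{9}$$

Put $\eta_j=d\ell_{x_j}/W_{x_j}$ for $1\le j\le n$. Using (9) with $\varepsilon=0$ and with one $\varepsilon>0$, we get
$$\sum_j\beta_j(q)\eta_j=0,\qquad \frac{d\ell_x}{W_x}=\sum_j\beta_j(x)\eta_j .$$
Subtracting these gives (7), with $h(v)=-\sum_j d\beta_j(v)\,\eta_j$. ∎

Strict consistency at Dirac measures says that
$$\ell(x,x)<\ell(q,x)\qquad(q\ne x).\tag{10}$$

*Parts 2 and 3.* Put $H_q(v,\cdot)=w(q)h_q(v)$. By (7), the forms $\omega_x=-d\ell_x$ are closed, so Theorem 1 applies. If $\alpha\neq0$, each $\ell_x$ is constant, contradicting (10). If $\alpha=0$, each $\ell_x-cD_x$ is constant, and (10) forces $c>0$.

*Part 1.* Fix $q_0\in B$ and subtract $\ell(q_0,x)$ from the loss. Since $W=1$, integrating (7) from $q_0$ shows that $\ell(q,x)$ is now affine in $x$. Write
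$$\ell(q,x)=-\psi(q)-\xi_q(x-q).$$
The function $\psi(q)=-\sum_j\beta_j(q)\ell(q,x_j)$ is $C^2$ on $B$. Inequality (10) reads $\psi(x)>\psi(q)+\xi_q(x-q)$ for $x\neq q$. Hence $\psi$ is strictly convex and $\xi_q=d\psi_q$. Adding $\psi(x)$ gives the stated form. ∎

## 5. Proof of Proposition 3

Put $M(q)=\mathbb E_F[W(q,x)\,x]$. This map is continuous on nonzero nonnegative vectors, and all its coordinates are positive. By (6), $q\in\Delta$ is a barycenter exactly when $M(q)$ is a multiple of $q$.

*Existence.* The map $q\mapsto M(q)/\sum_iM_i(q)$ sends $\overline\Delta$ into $\Delta$. It has a fixed point by Brouwer's theorem.

*Uniqueness.* The substitution $u=s/(1-s)$ gives $W(q,x)=\int_0^\infty w(q+ux)\,du$. Hence $M(\kappa q)=M(q)/\kappa$ for $\kappa>0$. Also, $w$ is strictly decreasing in each coordinate. So if $q'\le q$ coordinatewise and $q'\neq q$, then $M(q')>M(q)$ in every coordinate.

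After rescaling, two distinct barycenters would give non-proportional positive vectors with $M(q)=q$ and $M(q')=q'$. Let $\kappa$ be the largest of the ratios $q_i/q_i'$ and $q_i'/q_i$. By symmetry, assume $q_i=\kappa q_i'$ for some $i$. Since $q'\le\kappa q$ and $q'\neq\kappa q$,
$$q_i'=M_i(q')>M_i(\kappa q)=q_i/\kappa=q_i',$$
a contradiction.

*Minimization at $\alpha=0$.* The function $D=2\theta^2$ is smooth near $\overline\Delta\times\overline\Delta$. So $R(q)=\mathbb E_FD(q,x)$ is smooth near $\overline\Delta$ in $\mathbb R^n$, and it is invariant under rescaling of $q$. By (3), $\nabla R(q)=-4P_qM(q)$.

Let $q$ minimize $R$ on $\overline\Delta$. If $q_i=0$, then $\partial_iR(q)=-4M_i(q)<0$, so increasing $q_i$ and renormalizing would lower $R$. Thus $q\in\Delta$ and $\nabla R(q)=0$, which says that $q$ is the barycenter. ∎

## 6. Proof of Theorem 4

Let $|\alpha|<1$, and let $\ell$ be any strictly consistent loss. By Theorem 2, it suffices to show that every $\ell_x$ is smooth near any given $q_0\in B$.

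We use two standard facts. A finite concave function on an open convex set is locally Lipschitz. A locally Lipschitz function is differentiable almost everywhere, and this derivative is its derivative in the sense of distributions.

**Step 1: choice of points.** In the construction of Lemma 7, take $x_j=q_0+\delta u_j$, where $u_1,\dots,u_n\in T$ are affinely independent and sum to zero. Let $\mu_j=\beta_j/W_{x_j}$ be the weights (8) for $\varepsilon=0$. At $q_0$,
$$W_{x_j}\cdot(\mu_j,\ \delta\,d\mu_j)=(1/n,\ \delta\,d\beta_j)+O(\delta).$$
The $n$ vectors $(1/n,\delta\,d\beta_j)$ do not depend on $\delta$, and they form a basis of $\mathbb R\times T^*$. We can therefore fix a small $\delta$ and a small ball $U$ around $q_0$ so that the vectors $(\mu_j,d\mu_j)$ form a basis at every point of $U$.

**Step 2: equation (9) holds in the sense of distributions.** Fix $x\in B$ and the weights (8), omitting the index $0$ when $\varepsilon=0$. Put
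$$G_\varepsilon(q)=\sum_j\lambda_j(q)\,\ell(q,x_j).$$
By consistency, $G_\varepsilon(q)=\Phi(\lambda(q))$, where
$$\Phi(\lambda)=\inf_{q'\in B}\sum_j\lambda_j\,\ell(q',x_j).$$
The function $\Phi$ is concave, and by (10) it is finite on the open positive orthant. So $G_\varepsilon$ is locally Lipschitz on $U$.

Moreover, $G_\varepsilon(q')\le\sum_j\lambda_j(q')\ell(q,x_j)$, with equality at $q'=q$. Hence, wherever $G_\varepsilon$ is differentiable,
$$dG_\varepsilon=\sum_j\ell_{x_j}\,d\lambda_j.\tag{11}$$

By Step 1, the equation $(G_0,dG_0)=\sum_j\ell_{x_j}\cdot(\mu_j,d\mu_j)$ can be solved for $\ell_{x_1},\dots,\ell_{x_n}$. The definition of $G_\varepsilon$, for one fixed $\varepsilon>0$, then gives $\ell_x$. This proves the following.

> **(R)** There is a linear combination of $G_\varepsilon$, $G_0$ and the first partial derivatives of $G_0$, with smooth coefficients on $U$, that equals $\ell_x$ wherever $G_0$ is differentiable.

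In particular, every $\ell_x$ belongs to $L^\infty_{\rm loc}(U)$. Differentiating $G_\varepsilon=\sum\lambda_j\ell_{x_j}$ as a distribution and comparing with (11) gives (9).

The passage from (9) to (7), and from there to (4), uses only differentiation and linear combinations with smooth coefficients. So (7) and (4) hold on $U$ for every $x\in B$, with a triple $Z=(h,S,\Omega)$ whose entries are distributions.

**Step 3: solving (4).** The scalar components of (4), for $x\in B$, are linear equations in the finitely many entries of $Z$. Their coefficients are smooth in $q$. At a fixed $q$, a solution with $h=0$ also has $S=0$ and $\Omega=0$.

If $\alpha\neq0$, Lemma 6 shows that the only solution at $q_0$ is zero. So some square subsystem is invertible at $q_0$, and it has a smooth inverse nearby. Multiplying by that inverse gives $Z=0$ near $q_0$.

If $\alpha=0$, then by (3) the field $h^\circ_q=4P_q$ gives a smooth solution $Z^\circ$. By Lemma 6, $Z^\circ(q_0)$ spans the solutions at $q_0$. Choose a linear form $\phi$ on triples with $\phi(Z^\circ(q_0))\ne0$, and define the distribution $c=\phi(Z)/\phi(Z^\circ)$ near $q_0$.

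The triple $Z-cZ^\circ$ satisfies (4) together with the equation $\phi=0$. This enlarged system has only the zero solution at $q_0$, so $Z=cZ^\circ$ near $q_0$, as before. Since $\Omega(v)=d(h(v))$, it follows that $dc\wedge h^\circ(v)=0$ for all $v\in T$. The field $h^\circ$ is smooth and invertible, and $\dim T\ge2$. Hence $dc=0$, and $c$ is constant near $q_0$.

**Step 4: smoothness.** Shrink the ball $U$ so that the conclusion of Step 3 holds on it. By (7), $d(\ell_x-cD_x)=0$ on $U$ for every $x\in B$, where $c=0$ if $\alpha\ne0$. So every $\ell_x$ agrees almost everywhere on $U$ with a smooth function.

The same is then true of $G_0$ and $G_\varepsilon$. These functions are continuous, so they are smooth. Now (R) applies at every point of $U$, and shows that $\ell_x$ is smooth there. ∎
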